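\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{\bf Examples}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathcal X}
\newcommand{\wh}{\widehat}
\newcommand{\red}{\text{\rm red}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\cl}{cl}
\numberwithin{equation}{section}

\begin{document}

\title{Arithmetic of weakly Krull domains without seminormality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the systems of sets of lengths of weakly Krull Mori domains with nonzero conductor, unibranch singularities, finite class group, and prime divisors in all classes: every $T$-block monoid which could occur is the image of such a domain under a transfer homomorphism. In particular, every numerical monoid has the sets of lengths of a one-dimensional local Mori domain. Noetherian domains are more rigid. We prove that a curve singularity over an algebraically closed field has minimal distance one unless its value semigroup is $\langle 3,5\rangle$. We also exhibit a quadratic order whose unions of sets of lengths need not be arithmetical progressions.
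\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Mori domain, for instance a noetherian domain. For a nonzero $a\in R$, the set $\mathsf L(a)$ collects the lengths of all factorizations of $a$ into atoms. Two invariants derived from these sets will concern us: the union $\mathcal U_k(R)$ of those which contain $k$, and the set $\Delta(R)$ of differences between consecutive lengths. Under mild finiteness conditions, $\mathcal U_k(R)$ is, for large $k$, an arithmetical progression with difference $\min\Delta(R)$ apart from bounded initial and end parts (\cite{GG}).

\smallskip
The theory of Krull domains has two halves. A transfer homomorphism reduces their arithmetic to that of a monoid of zero-sum sequences. Conversely, the theorem of Claborn \cite{Cl} and its refinements (see \cite[Section 3.7]{GH}) show that these monoids do arise from Dedekind domains. Hence addition imposes no restriction on sets of lengths. If the class group is finite and all classes contain primes, then the unions are intervals (\cite{FG}).

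\smallskip
For weakly Krull domains, such as orders in number fields, the first half is available, with $T$-block monoids in place of monoids of zero-sum sequences. Geroldinger, Kainrath, and Reinhart \cite{GKR} singled out half-factoriality and the structure of the unions as two basic open problems for these domains, and they treated both in the seminormal case. If all singularities are seminormal and unibranch, then the unions are again intervals (\cite[Theorem 5.8]{GKR}). Later, Geroldinger and Zhong \cite{GZ} studied sets of distances in the seminormal case, and Rago \cite{Ra} characterized half-factorial orders.

Without seminormality, \emph{monoids} behave very differently: every positive integer is the minimal distance of a numerical monoid, and the unions can have gaps (\cite[Examples 5.10]{GKR}, \cite[Section 4.4]{GGT}). This says nothing about \emph{domains}, because a semigroup ring has many more atoms than the semigroup. Individual sets of lengths were realized in numerical semigroup rings in \cite{GS}, but not entire systems. For quadratic orders which are not half-factorial one has $\min\Delta(R)\le 2$ (\cite[Theorem 4.14]{BGR}), and Reinhart \cite{Re} described when equality holds. We know of no earlier weakly Krull Mori domain with primes in all classes and $\min\Delta(R)\ge3$, and of no one-dimensional local one with $\min \Delta(R)\ge 2$.

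\smallskip
Our main result, Theorem \ref{4.1}, supplies the second half of the theory in the unibranch case. Every $T$-block monoid over a finite abelian group $G$, with $T$ a product of finitely primary monoids of rank one, is a transfer image of a one-dimensional Mori domain with class group $G$. Thus the systems of sets of lengths of these domains are precisely those of the monoids (Corollary \ref{4.2}). In particular, their minimal distance is arbitrary and the gaps in their unions are unbounded.

The domains we construct are not noetherian, and this cannot be avoided in a geometric setting. Theorem \ref{5.4} determines the minimal distance of every curve singularity over an algebraically closed field. It equals one, except for the value semigroup $\langle3,5\rangle$ of the singularity $E_8$, where it equals two. Theorem \ref{6.1} shows that even for quadratic orders the unions need not be arithmetical progressions. Two questions remain open. We do not realize monoids of higher rank, and we do not decide whether $\min\Delta(\mathcal O)\le2$ holds for all non-half-factorial orders $\mathcal O$ in number fields.

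\smallskip
Section \ref{2} fixes the terminology. Section \ref{3} treats the local case of the realization theorem and Section \ref{4} the global case. Sections \ref{5} and \ref{6} deal with noetherian domains and can be read independently. Forcing a factorization by adjoining $y$ and $a/y$ for an indeterminate $y$ is a familiar device (see, for example, \cite{Ro}). Our contribution is to iterate it in such a way that all sets of lengths are controlled and the Mori property survives. The idea of inverting linear polynomials $a+bZ$ in Section \ref{4} is Claborn's.

\section{Arithmetical preliminaries}\label{2}

Our terminology follows \cite{GH} and \cite{GKR}. We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, and $[a,b]$ for discrete intervals.

\medskip\noindent{\bf Sets of lengths.}
Monoids are commutative and cancellative, and $R^\bullet$ is the monoid of nonzero elements of a domain $R$. Let $H$ be an atomic monoid with quotient group $\mathsf q(H)$, and let $\mathcal L(H)=\{\mathsf L(a)\mid a\in H\}$. If $\Delta(H)\neq\emptyset$, then $\min\Delta(H)=\gcd\Delta(H)$ (\cite[Proposition 1.4.4]{GH}). An integer $d\ge2$ divides all elements of $\Delta(H)$ if and only if the lengths of each element are congruent modulo $d$. This holds if and only if there is a homomorphism
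\begin{equation}\label{phi}
\varphi\colon\mathsf q(H)\to\Z/d\Z\quad\text{with}\quad \varphi(H^\times)=0\quad\text{and}\quad\varphi(u)=1\ \text{ for all atoms }u .
\end{equation}
Hence $\min\Delta(H)=1$ if no such homomorphism exists for any $d\ge 2$.

Let $B$ be a reduced monoid. A homomorphism $\theta\colon H\to B$ is a \emph{transfer homomorphism} if it has the following two properties.
\begin{enumerate}
\item[{\bf (T1)}] $\theta$ is surjective and $\theta^{-1}(1)=H^\times$.
\item[{\bf (T2)}] If $\theta(a)=bb'$, then $a=xx'$ for some $x,x'\in H$ with $\theta(x)=b$ and $\theta(x')=b'$.
\end{enumerate}
In this case $\mathcal L(H)=\mathcal L(B)$ (\cite[Proposition 3.2.3]{GH}).

\medskip\noindent{\bf Finitely primary monoids and $T$-block monoids.}
We write reduced finitely primary monoids of rank one additively. They are the submonoids $D$ of groups $\Gamma=E\times\Z$, with $E$ abelian, for which there is a $c\in\N$ such that
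\begin{equation}\label{fp}
|\gamma|>0\ \text{ for all nonzero }\gamma\in D,\qquad\text{and}\qquad\gamma\in D\ \text{ whenever }|\gamma|\ge c .
\end{equation}
Here $|\cdot|\colon\Gamma\to\Z$ is the projection. The case $E=0$ gives the numerical monoids.

Let $G$ be a finite abelian group, $\mathcal F(G)$ the free abelian monoid with basis $G$, and $\sigma\colon\mathcal F(G)\to G$ the sum. For a monoid $T$ and a homomorphism $\iota\colon T\to G$, the associated \emph{$T$-block monoid} is
\[
\mathcal B(G,T,\iota)=\{(S,t)\in\mathcal F(G)\times T\mid\sigma(S)+\iota(t)=0\}.
\]

\medskip\noindent{\bf Weakly Krull domains.}
A domain $R$ is \emph{Mori} if it satisfies the ascending chain condition on divisorial ideals. Equivalently, every nonzero ideal $\mathfrak a$ contains a finitely generated ideal $\mathfrak b$ with $(R:\mathfrak a)=(R:\mathfrak b)$. It is \emph{weakly Krull} if it is the intersection, of finite character, of its localizations at the primes of height one. Let $\wh R$ be the complete integral closure and $(R:\wh R)$ the conductor. A prime of height one is \emph{regular} if it does not contain the conductor. We denote by $\mathcal W(G)$ the class of weakly Krull Mori domains $R$ such that
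\begin{itemize}
\item $(R:\wh R)\ne\{0\}$, and $\wh{R_{\mathfrak p}}$ is a discrete valuation domain for each prime $\mathfrak p$ of height one;
\item the $v$-class group is isomorphic to $G$, and each class contains a regular prime.
\end{itemize}
Up to seminormality, this is the setting in which \cite{GKR} proves that unions are intervals. The following lemma is known.

\begin{lemma}\label{2.1}
If $R\in\mathcal W(G)$, then there is a transfer homomorphism $R^\bullet\to\mathcal B(G,T,\iota)$, where $T$ is a finite product of reduced finitely primary monoids of rank one.
\end{lemma}

\begin{proof}
By \cite[Proposition 5.3]{GKR}, the monoid of $v$-invertible $v$-ideals is the coproduct of the monoids $(R_{\mathfrak p}^\bullet)_{\red}$. These are free of rank one for regular $\mathfrak p$ (\cite[Theorem 2.6.5]{GH}), and finitely primary of rank one for the finitely many other $\mathfrak p$. Now apply \cite[Lemma 4.3]{GKR}.
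\end{proof}

\section{The local case: finitely primary monoids of rank one}\label{3}

For use in Section \ref{4}, we realize several monoids inside the same field. Fix a field $F$, an integer $n\in\N$, and monoids $D_i\subset\Gamma_i$, for $i\in[1,n]$, which satisfy \eqref{fp} with a common $c$. Set $\Gamma=\Gamma_1\times\ldots\times\Gamma_n$.

\medskip\noindent{\bf Initial monomials.}
Let $\X$ be a totally ordered set of indeterminates, each $X\in \X$ having a degree $(\deg_1X,\ldots,\deg_nX)\in\Gamma$. Extend the degree to the group of Laurent monomials. For $i\in[1,n]$, we compare two Laurent monomials first by $|\deg_i|$ and, in case of a tie, by the exponent of the largest indeterminate at which they differ. This total order is compatible with multiplication. Let $\ini_i(p)$ be the smallest monomial of a nonzero polynomial $p\in F[\X]$. Then $\ini_i$ extends to a valuation of $F(\X)$, and we set
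\[
\theta_i=\deg_i\circ\ini_i\colon F(\X)^\times\to\Gamma_i,\qquad v_i=|\theta_i| .
\]
Thus $\theta_i$ is a homomorphism and $v_i$ is a valuation with values in $\Z$. These maps are unchanged when further indeterminates are adjoined.

\medskip\noindent{\bf The construction.}
We define sets $\X_0\subset\X_1\subset\ldots$ of indeterminates, subsets $Y_{i,m}\subset\X_m$, and subrings $R_{i,m}$ of $K_m=F(\X_m)$. Each $y\in Y_{i,m}$ will come with a partner $y'\in K_m$. A \emph{standard monomial} in a set $I\subset Y_{i,m}$ is a finite product of elements $y$ and $y'$, with $y\in I$, in which no $y$ occurs together with its partner. The empty product $1$ is allowed. We always put
\[
R_{i,m}=\langle\text{standard monomials in }Y_{i,m}\rangle_F+\{x\in K_m\mid v_i(x)\ge c\}.
\]

Let $\X_0$ contain infinitely many indeterminates of each degree in $\Gamma$, and let $Y_{i,0}=\emptyset$. Suppose that stage $m$ has been constructed. For every $i\in[1,n]$, every nonzero $a\in R_{i,m}$, and every decomposition $\theta_i(a)=\gamma+\gamma'$ with nonzero $\gamma,\gamma'\in D_i$, we adjoin a new indeterminate $y$ with
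\[
\deg_iy=\gamma,\qquad\deg_jy=0\ \text{ for }j\ne i,\qquad a_y=a,\qquad y'=a_y/y ,
\]
and we put $y$ into $Y_{i,m+1}\supset Y_{i,m}$. The new indeterminates are ordered arbitrarily, above all the old ones. Note that $\theta_i(y)$ and $\theta_i(y')$ are nonzero elements of $D_i$. Hence $v_i(y)\ge 1$ and $v_i(y')\ge1$.

Each $R_{i,m}$ is a ring on which $v_i$ is nonnegative. This is clear for $m=0$. If it holds for $m$, then the $R_{i,m}$-module generated by the standard monomials in $Y_{i,m+1}\setminus Y_{i,m}$ is a ring, since $yy'\in R_{i,m}$. Adding the ideal $\{x\in K_{m+1}\mid v_i(x)\ge c\}$ of the valuation ring gives $R_{i,m+1}$. Finally, we set
\[
\X=\bigcup_m\X_m,\qquad K=F(\X),\qquad R_i=\bigcup_mR_{i,m},\qquad V_i=\{x\in K\mid v_i(x)\ge0\}.
\]

For the rest of this section we fix $i$ and drop it from the notation. Let $Y=\bigcup_mY_m$, let $A$ be the $F$-span of all standard monomials in $Y$, and let $C_j=\{x\in K\mid v(x)\ge j\}$. Then $R=A+C_c$. For $I\subset Y$, let $A_I$ be the $F$-span of the standard monomials in $I$, and let $K_I=F\big((\X\setminus Y)\cup I\big)$.

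\begin{lemma}\label{3.1}
Let $I\subset Y$. If $\mu$ runs through finitely many distinct standard monomials in $Y\setminus I$ and $r_\mu\in K_I^\times$, then
\[
\ini\Big(\sum_\mu\mu r_\mu\Big)=\min_\mu\,\ini(\mu r_\mu),\qquad\text{and hence}\qquad v\Big(\sum_\mu\mu r_\mu\Big)=\min_\mu v(\mu r_\mu).
\]
\end{lemma}

\begin{proof}
It suffices to show that the monomials $\ini(\mu r_\mu)$ are distinct. Let $\mu\ne\nu$, and let $y\in Y\setminus I$ be the largest indeterminate such that $y$ or $y'$ has different exponents in $\mu$ and $\nu$. For each $z\in Y$, the element $a_z$ involves only indeterminates smaller than $z$. Therefore $\mu/\nu=y^{t}x$, where $t\ne0$ and $x$ is a rational function not involving $y$. The elements $r_\mu$ and $r_\nu$ do not involve $y$ either. So $y$ has exponent $t$ in $\ini(\mu r_\mu/\nu r_\nu)$.
\end{proof}

The next lemma is the heart of the construction. Its proof shows that, modulo what is forced by a smaller conductor, only finitely many indeterminates matter.

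\begin{lemma}\label{3.2}
For $j\in[0,c]$ set $M_j=A+C_j$. Let $(q_\nu)_{\nu\ge1}$ be a sequence in $V$. Then, for each $j\in[0,c]$, the descending chain of $F$-vector spaces
\[
J_{t,j}=\{r\in M_j\mid rq_\nu\in M_j\text{ for all }\nu\in[1,t]\}\qquad(t\in\N)
\]
becomes stationary.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$ we have $J_{t,0}=V$. Let $j\ge1$, and choose $t_0$ such that $J_{t,h}=J_{t_0,h}$ for all $t\ge t_0$ and all $h<j$. For a standard monomial $\mu\ne1$, put $h(\mu)=\max\{j-v(\mu),0\}<j$. Since $\mu A\subset R\subset M_j$ and $\mu C_{h(\mu)}\subset C_j$, we have $\mu M_{h(\mu)}\subset M_j$. Consequently,
\[
N=C_j+\sum_{\mu\ne1}\mu J_{t_0,h(\mu)}\ \subset\ J_{t,j}\qquad\text{for all }t\ge t_0 .
\]
It therefore suffices to prove that $J_{t_0,j}/N$ has finite dimension over $F$.

There is a finite set $I\subset Y$ such that $K_I$ contains $q_1,\ldots,q_{t_0}$ and all $a_y$ with $y\in I$. Indeed, start with the elements of $Y$ occurring in $q_1,\ldots,q_{t_0}$, add those occurring in the corresponding $a_y$, and so on. The process stops because the stage of the added indeterminates decreases. Then $A_I\subset K_I$, and $A=\sum_\mu\mu A_I$, where from now on $\mu$ runs through the standard monomials in $Y\setminus I$.

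Let $r\in J_{t_0,j}$. After subtracting an element of $C_j$, we may write $r=\sum_\mu\mu r_\mu$ with $r_\mu\in A_I$. Let $q\in\{q_1,\ldots,q_{t_0}\}$. Since $rq\in M_j$, there are $\alpha_\mu\in A_I$ with
\[
v\Big(\sum_\mu\mu(r_\mu q-\alpha_\mu)\Big)\ge j .
\]
The elements $r_\mu q-\alpha_\mu$ lie in $K_I\cap V$. By Lemma \ref{3.1}, for $\mu\ne1$ they lie in $C_{h(\mu)}$, whence $r_\mu q\in M_{h(\mu)}$. So $r_\mu\in J_{t_0,h(\mu)}$ for all $\mu\ne1$, and thus $r\in A_I+N$. Only finitely many standard monomials in $I$ have value less than $j$. Hence $(A_I+N)/N$ has finite dimension.
\end{proof}

\begin{theorem}[\bf Local realization]\label{3.3}
For each $i\in[1,n]$, the ring $R_i$ is a one-dimensional local Mori domain with quotient field $K$. Its complete integral closure is the discrete valuation domain $V_i$, its conductor contains $\{x\in K\mid v_i(x)\ge c\}$, and $\theta_i$ induces a transfer homomorphism $R_i^\bullet\to D_i$.
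\end{theorem}

\begin{proof}
Since $C_c\subset R\subset V$, the quotient field of $R$ is $K$, we have $\wh R=V$, and the conductor contains $C_c$. An element of $R$ of value $0$ is a scalar multiple of some $1-b$, where $b\in R$ and $v(b)>0$. It is a unit, because
\[
(1-b)^{-1}=1+b+\ldots+b^{c-1}+b^c(1-b)^{-1}\in R .
\]
So $R$ is local with maximal ideal $R\cap C_1$. If $a\in R\cap C_1$ and $b\in R^\bullet$, then $a^t\in bC_c\subset bR$ for large $t$. Hence $R$ is one-dimensional.

Let $a\in R^\bullet$. If $v(a)\ge c$, then $\theta(a)\in D$ by \eqref{fp}. If $v(a)<c$, then Lemma \ref{3.1}, with $I=\emptyset$, shows that $\ini(a)=\ini(\mu)$ for a standard monomial $\mu$, and again $\theta(a)\in D$. By \eqref{fp}, we have $\theta(a)=0$ if and only if $a$ is a unit. If $\theta(a)=\gamma+\gamma'$ with nonzero $\gamma,\gamma'\in D$, then by construction $a=yy'$ with $\theta(y)=\gamma$ and $\theta(y')=\gamma'$. This proves {\bf (T2)}. Applying it to an indeterminate in $\X_0$ with $\theta$-value $\gamma+(0,c)$, we see that every $\gamma\in D$ lies in the image. Thus {\bf (T1)} holds.

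Assume that $R$ is not Mori. Then there are a nonzero ideal $\mathfrak a$ and elements $a_1,a_2,\ldots$ of $\mathfrak a$, with $a_1$ of minimal value in $\mathfrak a$, such that the chain of the modules $(R:\{a_1,\ldots,a_t\})$ is strictly descending. Put $q_\nu=a_\nu/a_1\in V$. Then $a_1(R:\{a_1,\ldots,a_t\})=J_{t,c}$, which contradicts Lemma \ref{3.2}.
\end{proof}

The monoids $D_i$ are not required to be $v$-noetherian. The rings $R_i$ are not noetherian, by the Krull--Akizuki theorem, since the residue field of $V_i$ is transcendental over the residue field $F$ of $R_i$.

\section{The global case: realization of $T$-block monoids}\label{4}

We now glue the rings of Theorem \ref{3.3} to a localization of the polynomial ring $F[\X]$. The polynomials to be inverted are chosen so that the class of a local element depends only on its image in $D_i$.

\begin{theorem}[\bf Global realization]\label{4.1}
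Let $G$ be a finite abelian group, $T$ a finite product of reduced finitely primary monoids of rank one, and $\iota\colon T\to G$ a homomorphism. Then there are a one-dimensional domain $R\in\mathcal W(G)$, with infinitely many regular primes in each class, and a transfer homomorphism $R^\bullet\to\mathcal B(G,T,\iota)$.
\end{theorem}

\begin{proof}
Let $T'=\mathcal F(G)\times T\cong\N_0^{|G|}\times T$, and define $\iota'(S',t)=\sigma(S')+\iota(t)$. The map $(S,(S',t))\mapsto(SS',t)$ is a transfer homomorphism $\mathcal B(G,T',\iota')\to\mathcal B(G,T,\iota)$. So we may assume that $T=D_1\times\ldots\times D_n$ with $n\ge1$ and that $\iota$ is surjective. We use the notation of Section \ref{3}, extend $\iota$ to $\Gamma=\mathsf q(T)$, and put
\[
\theta=(\theta_1,\ldots,\theta_n)\colon K^\times\to\Gamma,\qquad\kappa=\iota\circ\theta\colon K^\times\to G .
\]
Every element of $\Gamma$ is the $\theta$-value of infinitely many indeterminates. In particular, $v_1,\ldots,v_n$ are pairwise inequivalent, and $\kappa$ takes each value on infinitely many indeterminates.

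Choose a set of representatives of the irreducible polynomials in $F[\X]$ which contains $\X$. Let $U$ consist of the representatives $f\notin\X$ with $\kappa(f)=0$, and let $P$ consist of all the others. For $f\in P$, let $R_f=F[\X]_{(f)}$, with valuation $v_f$. We set $\Omega=P\sqcup[1,n]$ and
\[
R=\bigcap_{\omega\in\Omega}R_\omega=F[\X][U^{-1}]\cap R_1\cap\ldots\cap R_n .
\]
Every $x\in K^\times$ is a unit in almost all $R_\omega$. Define homomorphisms $\cl_\omega\colon K^\times/R_\omega^\times\to G$ by $\cl_f(x)=-v_f(x)\kappa(f)$ and $\cl_i(x)=\iota(\theta_i(x))$, and let $\cl$ be their sum. We prove two assertions.

\begin{enumerate}
\item[{\bf A1.}] The sequence $K^\times\to\bigoplus_{\omega\in\Omega}K^\times/R_\omega^\times\xrightarrow{\ \cl\ }G\to0$ is exact.
\item[{\bf A2.}] The ideals $\mathfrak p_\omega=R\setminus R_\omega^\times$ are distinct, they are the maximal ideals of $R$, and $R_{\mathfrak p_\omega}=R_\omega$.
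\end{enumerate}

\smallskip
{\it Proof of} {\bf A1}. Clearly $\cl$ is surjective. Factoring $x\in K^\times$ into irreducible polynomials gives $\kappa(x)=\sum_{f\in P}v_f(x)\kappa(f)$, so the composition is zero. Let $(x_\omega)$ lie in the kernel of $\cl$. After dividing by the image of $\prod_{f\in P}f^{v_f(x_f)}$, we may assume that $x_f=1$ for all $f\in P$. By weak approximation, there is an $x\in K^\times$ with $v_i(x/x_i-1)\ge c$, and hence $x\in x_iR_i^\times$, for all $i\in[1,n]$. Then $\kappa(x)=0$.

Write $x=p/q$ with $p,q\in F[\X]$. Multiplying both by a suitable indeterminate, we achieve $\kappa(p)=\kappa(q)=0$. Choose $Z\in\X$, not occurring in $p$ or $q$, with $v_i(Z)\ge c+\max\{v_i(p),v_i(q)\}$ for all $i$. Then $p+Z\in pR_i^\times$ and $q+Z\in qR_i^\times$ for all $i$, whence $\kappa(p+Z)=\kappa(q+Z)=0$. Both polynomials are irreducible and have at least two terms, so up to scalars they lie in $U$. Therefore $(p+Z)/(q+Z)$ is a preimage of $(x_\omega)$. \qed({\bf A1})

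\smallskip
{\it Proof of} {\bf A2}. Let $\omega\in\Omega$ and $x\in R_\omega^\bullet$. Choose elements $s_\eta\in R_\eta^\bullet$, for $\eta\in\Omega$, almost all equal to $1$, such that $s_\omega=1$ and $s_\eta x\in R_\eta$ for all $\eta$. Replacing $s_X$ by $Xs_X$ for a suitable indeterminate $X\ne\omega$, we achieve $\cl((s_\eta))=0$. By {\bf A1}, there is an $s\in R\setminus\mathfrak p_\omega$ with $sx\in R$. Thus $R_{\mathfrak p_\omega}=R_\omega$. For a given $\eta\ne\omega$ we may take $s_\eta$ to be a nonunit, and so $\mathfrak p_\eta\not\subset\mathfrak p_\omega$.

It remains to show that every maximal ideal $\mathfrak m$ of $R$ is some $\mathfrak p_\omega$. Assume not. By prime avoidance, there is an $a\in\mathfrak m$ outside $\mathfrak p_1,\ldots,\mathfrak p_n$, and there is a nonzero $b\in\mathfrak m$ outside the finitely many $\mathfrak p_\omega$ which contain $a$. Write $a=a_1/u$ and $b=b_1/u$, where $a_1,b_1\in F[\X]$ and $u$ is a product of elements of $U$. Then $g=\gcd(a_1,b_1)$ is a product of elements of $U$ as well.

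Choose $Z\in\X$, not occurring in $a_1$ or $b_1$, with $v_i(Z)\ge c$ for all $i$. Then $Z\in R$, and $a+bZ\in\mathfrak m$ is a unit of $R_1,\ldots,R_n$. Hence the irreducible polynomial $(a_1+b_1Z)/g=(a+bZ)u/g$ lies in the kernel of $\kappa$. It has at least two terms, so up to a scalar it lies in $U$. Thus $a+bZ$ is a unit of $R$, a contradiction. \qed({\bf A2})

\smallskip
By {\bf A2} and Theorem \ref{3.3}, $R$ is one-dimensional and weakly Krull, all its localizations are Mori, and their complete integral closures are discrete valuation domains. Hence $R$ is Mori by \cite[Lemma 5.1.1]{GKR}. By {\bf A1} and \cite[Proposition 5.3.4]{GKR}, its $v$-class group is isomorphic to $G$, and $\mathfrak p_f$ has class $-\kappa(f)$ for $f\in P$. The ring $\widetilde R=F[\X][U^{-1}]\cap V_1\cap\ldots\cap V_n$ is completely integrally closed, and $Z\widetilde R\subset R$ for each of the infinitely many $Z\in\X$ with $v_i(Z)\ge c$ for all $i$. So $\wh R=\widetilde R$, the conductor is nonzero, and all $\mathfrak p_f$ are regular. Thus $R\in\mathcal W(G)$, and each class contains infinitely many regular primes.

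Finally, we define
\[
\Theta\colon R^\bullet\to\mathcal B(G,T,\iota),\qquad\Theta(a)=\Big(\prod_{f\in P}(-\kappa(f))^{v_f(a)},\ \theta(a)\Big).
\]
It is well-defined by {\bf A1}, and exactly the units are mapped to the identity. It is surjective by {\bf A1}, because each $\theta_i\colon R_i^\bullet\to D_i$ is surjective and each class contains some $\mathfrak p_f$.

Suppose that $\Theta(a)=(S,t)(S',t')$ in $\mathcal B(G,T,\iota)$. Choose $e_f\in[0,v_f(a)]$ such that $S=\prod_f(-\kappa(f))^{e_f}$. By Theorem \ref{3.3}, $a$ has a divisor $x_i$ in $R_i$ with $\theta_i(x_i)=t_i$. By {\bf A1}, there is an $x\in K^\times$ with $v_f(x)=e_f$ for all $f\in P$ and $x\in x_iR_i^\times$ for all $i$. Then $x$ and $a/x$ lie in $R$, and their images are $(S,t)$ and $(S',t')$.
\end{proof}

Together with Lemma \ref{2.1}, this gives the announced characterization.

\begin{corollary}\label{4.2}
Let $G$ be a finite abelian group. A family $\mathcal L$ of subsets of $\N_0$ is the system of sets of lengths of a domain in $\mathcal W(G)$ if and only if $\mathcal L=\mathcal L(\mathcal B(G,T,\iota))$ for some finite product $T$ of reduced finitely primary monoids of rank one and some homomorphism $\iota\colon T\to G$. \qed
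\end{corollary}

\begin{examples}\label{4.3}
Let $D$ be a numerical monoid. By Theorem \ref{3.3}, there is a one-dimensional local Mori domain $R$ with nonzero conductor and $\mathcal L(R)=\mathcal L(D)$. Theorem \ref{4.1} gives a domain in $\mathcal W(\{0\})$ with the same set of distances and the same unions.

\smallskip
1. If $d\in\N$ and $D=\langle d+1,2d+1\rangle$, then $\Delta(R)=\{d\}$. So every positive integer is a minimal distance.

\smallskip
2. Let $m\ge3$ and $D=\langle3m-1,4m-1,5m\rangle$. The relation $5(4m-1)=5(3m-1)+5m$ shows that $\{k,k+1\}\subset\mathcal U_k(R)$ for all $k\ge5$. Let $k=(3m-1)t$ with $t\in\N$. Then $\max\mathcal U_k(R)=5mt$. If $u_1+\ldots+u_k=w_1+\ldots+w_\ell$ with atoms $u_\nu,w_\nu$ of $D$ and $\ell=5mt-j<5mt$, then
\[
(3m-1)j=\sum_{\nu=1}^k(5m-u_\nu)+\sum_{\nu=1}^\ell(w_\nu-3m+1)\in\langle m,m+1\rangle .
\]
A representation of $(3m-1)j$ by $m$ and $m+1$ has at most $3j-1$ terms. Hence $(3m-1)j\le(3j-1)(m+1)$, that is, $j>m/4$. Thus $\mathcal U_k(R)$ omits the $\lfloor m/4\rfloor$ integers just below its maximum, although $\min\Delta(R)=1$.
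\end{examples}

\section{On the minimal distance of noetherian domains}\label{5}

Throughout this section, $(R,\mathfrak m)$ is a one-dimensional noetherian local domain with quotient field $K$, whose integral closure $\overline R\ne R$ is a finitely generated $R$-module. We suppose that $R$ contains a field and that $\Bbbk=R/\mathfrak m$ is algebraically closed. If $\overline R=V$ is local, with valuation $v$ and uniformizer $\pi$, then $V/\pi V=\Bbbk$, and $S=v(R^\bullet)$ is the \emph{value semigroup} of $R$. For $s\in S$, let $s^+$ be the next larger element of $S$.

The first two lemmas reduce the existence of a homomorphism \eqref{phi} to a congruence condition on the values of atoms.

\begin{lemma}\label{5.1}
If $\overline R$ is not local, then $\min\Delta(R)=1$.
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_r$, with $r\ge2$, be the valuations of $\overline R$. Choose $c\in\N$ such that $\mathfrak c=\{x\in K\mid v_j(x)\ge c\text{ for all }j\}\subset R$. Assume that $\varphi$ is as in \eqref{phi}. For $i\in[1,r]$, let
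\[
\Xi_i=\{\xi\in K^\times\mid v_j(\xi-1)\ge c\text{ for all }j\ne i\}.
\]
Among all $a\in R^\bullet$ with $v_i(a)\ge c$, choose one for which $\sum_{j\ne i}v_j(a)$ is minimal. Let $\xi\in\Xi_i$ with $v_i(\xi)\ge c$. Then $a\xi-a\in\mathfrak c$, so $a\xi\in R$. If $a\xi$ were a product of two nonunits, then one of them would have $v_i$-value at least $c$ and a smaller sum of the other values. So $a\xi$ is an atom, and $\varphi(a\xi)=1$. Every element of $\Xi_i$ is a quotient of two such $\xi$, whence $\varphi(\Xi_i)=0$. By weak approximation, the groups $\Xi_i$ and $1+\mathfrak c\subset R^\times$ generate $K^\times$. Hence $\varphi=0$, a contradiction.
\end{proof}

\begin{lemma}\label{5.2}
If $\overline R=V$ is local and $\varphi$ is as in \eqref{phi}, then $\varphi(V^\times)=0$.
\end{lemma}

\begin{proof}
Choose $c\in\N$ with $\pi^cV\subset R$. By Cohen's theorem, $R/\pi^cV$ has a coefficient field. Thus $V/\pi^cV$ is a finite-dimensional $\Bbbk$-algebra, and its unit group $W$ is a connected algebraic group. The restriction of $\varphi$ to $V^\times$ factors through $W$. For $s\in\N$, the set $W_s=\{\varepsilon\in W\mid\pi^s\varepsilon\in R/\pi^cV\}$ is closed in $W$.

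For $\varepsilon\in V^\times$, the element $\pi^c\varepsilon\in R$ is a product of $\ell$ nonunits of $R$ if and only if the class of $\varepsilon$ lies in one of the sets $W_{s_1}\cdots W_{s_\ell}$ with $s_1+\ldots+s_\ell=c$. These sets are constructible by Chevalley's theorem. Since $\varphi(\pi^c\varepsilon)$ is the residue class of the largest such $\ell$, the finitely many nonempty fibres of $\varphi$ on $W$ are constructible. One of them is dense, and so all are, being translates of one another. Two dense constructible subsets of $W$ meet. Hence there is only one fibre.
\end{proof}

\begin{lemma}\label{5.3}
Let $\overline R=V$ be local, and let $0\ne s\in S$ be such that no atom has value $s$. Then there are nonzero $s_1,s_2\in S$ with $s=s_1+s_2$ and $s^+=s_1^++s_2$.
\end{lemma}

\begin{proof}
Put $g=s^+-s$. If $s=s_1+s_2$ with nonzero $s_1,s_2\in S$, then $s_1^++s_2\ge s^+$. Assume that this inequality is always strict, so that $s_1^+-s_1>g$ for every summand $s_1$ of such a decomposition. Then $g\notin S$. Moreover, any two elements of $R$ of value $s_1$ are congruent modulo the group $\Lambda=R^\times(1+\pi^{g+1}V)$. Since every element of $R$ of value $s$ is reducible, these elements lie in finitely many cosets of $\Lambda$.

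Let $a,b\in R$ have values $s$ and $s^+$. If $t,t'\in R$ are incongruent modulo $\mathfrak m$, then $(a+tb)/(a+t'b)=1+z$ with $v(z)=g$. This quotient is not in $\Lambda$, because $g\notin S$. As $\Bbbk$ is infinite, we obtain infinitely many cosets, a contradiction.
\end{proof}

Over $\mathbb C$, the value semigroup $\langle3,5\rangle$ belongs to the simple singularity $E_8$, given by $x^5=y^3$. The next theorem singles it out by its sets of lengths.

\begin{theorem}[\bf Minimal distance of a curve singularity]\label{5.4}
If $\overline R$ is local and $S=\langle3,5\rangle$, then $\min\Delta(R)=2$. In all other cases, $\min\Delta(R)=1$.
\end{theorem}

\begin{proof}
By Lemma \ref{5.1}, we may assume that $\overline R=V$ is local.

\smallskip
1. Suppose that $S=\langle3,5\rangle$. Then $\pi^8V\subset R$. Choose $x,y\in R$ of values $3$ and $5$, and let $a\in R^\bullet$. If $v(a)\ge11$, then $a\in x\pi^8V$ is reducible.

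If $v(a)\in\{6,8\}$, write $a=\alpha x^2+\beta xy+\gamma y^2+z$ with $\alpha,\beta,\gamma,z\in R$ and $v(z)\ge11$. Here $\alpha$ or $\beta$ is a unit, so there is a $t\in R$ with $\alpha t^2-\beta t+\gamma\in\mathfrak m$. Modulo $x+ty$, the element $a$ is congruent to an element of value at least $11$. Hence $x+ty$, which has value $3$, is a proper divisor of $a$.

If $v(a)=10$, write $a=\alpha y^2+\beta x^2y+\gamma x^4+z$ with $\alpha\in R^\times$ and $v(z)\ge13$. In the same way we find a divisor $y+tx^2$ of $a$, which has value $5$.

Thus all atoms have value $3$, $5$, or $9$, and all distances are even. Since $x^5/y\in R$ has value $10$, we get $\{3,5\}\subset\mathsf L(x^5)$. Therefore $\min\Delta(R)=2$.

\smallskip
2. Suppose that $\varphi$ is as in \eqref{phi} for some $d\ge2$. We must show that $S=\langle3,5\rangle$. Let $e=\min(S\setminus\{0\})$. Elements of value $e$ are atoms. By Lemma \ref{5.2}, we have $\gcd(e,d)=1$ and
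\begin{equation}\label{cong}
v(a)\equiv\ell e\pmod d\qquad\text{for all }a\in R^\bullet\text{ and }\ell\in\mathsf L(a).
\end{equation}
All congruences below are modulo $d$. Elements with value in $[e,2e-1]$ are atoms, so their values are congruent to $e$. Let $e+\delta$ be the largest of these values, and choose $x,y\in R$ with $v(x)=e$ and $v(y)=e+\delta$.

By \eqref{cong}, every element of value $2e$ is reducible. Applying this to $x^2+z$, we see that $\mathfrak m^2$ contains every $z\in R$ with $v(z)\ge2e$. By Nakayama's lemma, $\mathfrak m$ is therefore generated by any family containing one element of each value in $S\cap[e,2e-1]$. Since $R\ne V$, it follows that $\delta>0$. Put $e^+=e+\lambda$. Then $0<\lambda\le\delta<e$ and $\lambda\equiv\delta\equiv0$. By Lemma \ref{5.3}, we have $(2e)^+=2e+\lambda$.

We shall use the following observation. Suppose that $w,z\in R$ with $v(z)>2v(w)$, and that $w^2+z$ is a product of two elements of $R$ of value $v(w)$. Since $V/\pi V=\Bbbk$, we can multiply the factors by units so that they become $w+a$ and $w+b$. Hence
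\begin{equation}\label{sq}
z=w(a+b)+ab\qquad\text{with }a,b\in R\text{ and }v(a),v(b)>v(w).
\end{equation}

\begin{enumerate}
\item[{\bf A1.}] Every element of $S\cap[2e,3e-1]$ is congruent to $2e$.
\item[{\bf A2.}] $\lambda=\delta$.
\item[{\bf A3.}] $e\le3$.
\end{enumerate}

\smallskip
{\it Proof of} {\bf A1}. Let $s\in S$ be maximal such that $s\ge2e$ and all elements of $S\cap[2e,s]$ are congruent to $2e$. Then $s^+\not\equiv2e$, and $s^+\le3e$ because $3e\not\equiv2e$. No atom has value $s$. By Lemma \ref{5.3}, $s=s_1+s_2$ and $s^+=s_1^++s_2$ with $s_1,s_2\in S\cap[e,2e-1]$. Since $s_2\equiv e$, we get $s_1^+\not\equiv e$, whence $s_1^+\ge2e$ and $s^+=3e$. \qed({\bf A1})

\smallskip
{\it Proof of} {\bf A2}. Choose $z\in R$ with $v(z)=4e+\lambda$. The element $y^2+z$ has value $2e+2\delta<4e$, so all its lengths are at most $3$. By \eqref{cong}, it is a product of two atoms. Their values are less than $3e$, and by {\bf A1} they are less than $2e$. Hence both equal $e+\delta$, and \eqref{sq} gives
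\[
z=y(a+b)+ab\qquad\text{with }v(a),v(b)\ge2e .
\]
Then $v(a+b)\ge3e-\delta>2e$. So either $v(a)=v(b)=2e$, or both values are at least $2e+\lambda$.

In the first case $v(a+b)=3e-\delta\not\equiv2e$, contrary to {\bf A1}. In the second case $v(ab)>v(z)$, and thus $v(a+b)=3e+\lambda-\delta\not\equiv2e$. Now {\bf A1} yields $\lambda\ge\delta$. \qed({\bf A2})

\smallskip
{\it Proof of} {\bf A3}. By {\bf A2}, we have $\mathfrak m=(x,y)$. The ring $R/xR$ has the same length as $V/xV$, namely $e$, and its maximal ideal is generated by $y$. Assume that $e\ge4$. Then $y^3\notin xR$. The element $x^2+y^3$ has value $2e$ and hence is reducible. By \eqref{sq},
\[
y^3=x(a+b)+ab\qquad\text{with }v(a),v(b)>e .
\]
Reducing modulo $x$, we may assume that $a=\alpha y+xa'$ and $b=\beta y^2+xb'$, where $\alpha,\beta\in R^\times$ and $a',b'\in R$. Since $v(a),v(b)>e$, we have $a',b'\in\mathfrak m$. So $v(a)=e+\delta$ and $v(b)\ge2e$. This gives $v(x(a+b))=2e+\delta<3e\le v(y^3-ab)$, a contradiction. \qed({\bf A3})

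\smallskip
Since $2\le d\le\delta<e\le3$, we obtain $e=3$ and $d=\delta=2$. Thus $3,5\in S$, while $4\notin S$ by {\bf A2} and $7\notin S$ by {\bf A1}. Hence $S=\langle3,5\rangle$.
\end{proof}

\begin{corollary}\label{5.5}
Let $\mathcal O$ be a one-dimensional noetherian domain which contains a field, is not integrally closed, and has nonzero conductor $\mathfrak f$. Suppose that $\mathcal O/\mathfrak p$ is algebraically closed for all primes $\mathfrak p\supset\mathfrak f$.
\begin{enumerate}
\item The monoid $\mathcal I^*(\mathcal O)$ of invertible ideals has minimal distance at most $2$. Equality holds if and only if, for each prime $\mathfrak p\supset\mathfrak f$, the ring $\mathcal O_{\mathfrak p}$ has local integral closure and value semigroup $\langle3,5\rangle$.
\item If $\Pic(\mathcal O)$ is finite of order different from $2$ and each class contains a regular prime, then $\min\Delta(\mathcal O)\le2$.
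\end{enumerate}
\end{corollary}

\begin{proof}
The monoid $\mathcal I^*(\mathcal O)$ is the product of a free abelian monoid and the monoids $(\mathcal O_{\mathfrak p}^\bullet)_{\red}$ with $\mathfrak p\supset\mathfrak f$. So (1) follows from Theorem \ref{5.4}, and it implies (2) if $\Pic(\mathcal O)$ is trivial. If $|\Pic(\mathcal O)|\ge3$, then the elements composed of regular primes form a divisor-closed Krull submonoid which has the distance $1$ (\cite[Proposition 6.7.1]{GH}).
\end{proof}

\section{On unions of sets of lengths in orders}\label{6}

The orders of \cite{BGR, Re} with $\min\Delta(\mathcal O)=2$ show that unions need not be intervals. In the following order, one part of the conductor determines the longest factorizations and preserves their parity. The other part changes the parity, but only at a cost which leaves a gap.

\begin{theorem}[\bf Unions in a quadratic order]\label{6.1}
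Let $K=\Q(\sqrt{65})$ and $\mathcal O=\Z+585\,\mathcal O_K$. For every even $k\in\N$, we have
\[
\{3k-3,\,3k-2,\,3k\}\subset\mathcal U_k(\mathcal O)\qquad\text{and}\qquad3k-1\notin\mathcal U_k(\mathcal O).
\]
In particular, $\mathcal U_2(\mathcal O)=\{2,3,4,6\}$.
\end{theorem}

\begin{proof}
We have $585=9\cdot5\cdot13$. In $K$, the prime $2$ splits, $3$ is inert, and $5$ and $13$ ramify. By Minkowski's bound, the class group is generated by a prime above $2$, and $(7+\sqrt{65})/2$ generates the square of such a prime. The equation $x^2-65y^2=\pm20$ has no solution modulo $13$. So the class number is $2$, and the prime above $5$ is not principal. Neither is the prime above $13$, since their product is $\sqrt{65}\,\mathcal O_K$.

For $p\in\{3,5,13\}$, let $V_p$ and $\mathcal O_p$ be the localizations of $\mathcal O_K$ and $\mathcal O$ at $p$, and let $v_p$ be the normalized valuation of $V_p$. Put $B=\Z_{(3)}+3V_3$. The groups $V_p^\times/\mathcal O_p^\times$ have orders $12$, $5$, and $13$, and $V_3^\times/B^\times$ has order $4$. The unit $\varepsilon=8+\sqrt{65}$ lies in neither $\mathcal O_5$ nor $\mathcal O_{13}$, and
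\[
\varepsilon^2=129+16\sqrt{65}\notin B,\qquad\varepsilon^4=33281+4128\sqrt{65}\in B\setminus\mathcal O_3 .
\]
Hence $\varepsilon$ generates each of the three groups. Their orders are pairwise coprime, so it generates their product. By \cite[Proposition 5.4]{GKR}, an invertible ideal $I$ of $\mathcal O$ is principal if and only if $I\mathcal O_K$ is principal.

If $I\mathcal O_K$ is a product of $r$ principal and $s$ non-principal primes, put $w(I)=r+s/2$. Then $w$ is a homomorphism, and $I$ is principal if and only if $w(I)\in\Z$. The monoid $\mathcal I^*(\mathcal O)$ is the product of the free abelian monoid on the regular primes and the three monoids $(\mathcal O_p^\bullet)_{\red}$. The maximal ideal of $\mathcal O_p$ is $pV_p$ for $p\in\{5,13\}$, and it is $3B$ for $p=3$. Therefore the atoms of $\mathcal I^*(\mathcal O)$ are the following:
\begin{itemize}
\item the regular primes, with $w=1$ or $w=1/2$;
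\item for $p\in\{5,13\}$, the local elements with $v_p=2$ and $w=1$, and those with $v_p=3$ and $w=3/2$;
\item for $p=3$, the local elements in $3B^\times$, with $w=1$, and the local elements $b_\eta=9\eta$, where $\eta\in V_3^\times\setminus B^\times$, with $w=2$.
\end{itemize}
We call the atoms $b_\eta$ \emph{exceptional}. An atom $u$ of $\mathcal O$ generates either a principal ideal from this list or a product of two non-principal ones. It follows that $w(u)\in[1,3]$, and that $w(u)+v_5(u)+v_{13}(u)$ is even if and only if $u$ is exceptional.

Suppose that $u_1\cdots u_k=u_1'\cdots u_\ell'$ with atoms of $\mathcal O$, and let $t$ be the total number of exceptional atoms on both sides. Then $t\equiv k-\ell\pmod2$ and
\[
3k-\ell=\sum_{\nu=1}^k\big(3-w(u_\nu)\big)+\sum_{\nu=1}^\ell\big(w(u_\nu')-1\big)\ge t .
\]
So $\ell\le3k$, and $\ell=3k-1$ would force $t=1$. This is impossible, because the homomorphism $K^\times\to V_3^\times/B^\times$ given by $x\mapsto3^{-v_3(x)}x$ is nontrivial exactly on the exceptional atoms.

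Finally, let $u$ be the product of a local atom with $v_5=3$ and a local atom with $v_{13}=3$. It is a principal ideal generated by an atom of $\mathcal O$, and $u^2$ is a product of six principal atoms. Moreover, in $\mathcal I^*(\mathcal O)$ we have
\[
b_\varepsilon^2=(3\mathcal O)^2\,b_{\varepsilon^2}\qquad\text{and}\qquad b_\varepsilon b_{\varepsilon^{-1}}=(3\mathcal O)^4 .
\]
Hence $\{3,4,6\}\subset\mathcal U_2(\mathcal O)$. Multiplying by $u^{k-2}$ gives the assertion for all even $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGR} J.~Brantner, A.~Geroldinger, and A.~Reinhart, \emph{On monoids of ideals of orders in quadratic number fields}, Advances in Rings, Modules and Factorizations, Springer, 2020, 11--54.

\bibitem{Cl} L.~Claborn, \emph{Every abelian group is a class group}, Pacific J. Math. \textbf{18} (1966), 219--222.

\bibitem{FG} M.~Freeze and A.~Geroldinger, \emph{Unions of sets of lengths}, Funct. Approx. Comment. Math. \textbf{39} (2008), 149--162.

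\bibitem{GG} W.~Gao and A.~Geroldinger, \emph{On products of $k$ atoms}, Monatsh. Math. \textbf{156} (2009), 141--157.

\bibitem{GGT} A.~Geroldinger, F.~Gotti, and S.~Tringali, \emph{On strongly primary monoids, with a focus on Puiseux monoids}, J. Algebra \textbf{567} (2021), 310--345.

\bibitem{GH} A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{GKR} A.~Geroldinger, F.~Kainrath, and A.~Reinhart, \emph{Arithmetic of seminormal weakly Krull monoids and domains}, J. Algebra \textbf{444} (2015), 201--245; arXiv:1508.00710.

\bibitem{GS} A.~Geroldinger and W.A.~Schmid, \emph{A realization theorem for sets of lengths in numerical monoids}, Forum Math. \textbf{30} (2018), 1111--1118.

\bibitem{GZ} A.~Geroldinger and Q.~Zhong, \emph{The set of distances in seminormal weakly Krull monoids}, J. Pure Appl. Algebra \textbf{220} (2016), 3713--3732.

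\bibitem{Ra} B.~Rago, \emph{A characterization of half-factorial orders in algebraic number fields}, arXiv preprint, 2023.

\bibitem{Re} A.~Reinhart, \emph{On orders in quadratic number fields with unusual sets of distances}, Acta Arith. \textbf{211} (2023), 61--92; arXiv:2305.09267.

\bibitem{Ro} M.~Roitman, \emph{Polynomial extensions of atomic domains}, J. Pure Appl. Algebra \textbf{87} (1993), 187--199.

\end{thebibliography}

\end{document}
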